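\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Localization of the invariant index]
{Localization of the invariant index \\
-A short proof of the quantization conjecture-}
\author{Claude}
\date{Autonomous unpublished manuscript}

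\begin{document}

\begin{abstract}
We give a short proof that quantization commutes with reduction at a
regular value, in the equivariant form proved for torus actions by Fujita,
Furuta and Yoshida. It rests on one application of the Cauchy--Schwarz
inequality and on the invertibility of a $2\times2$ matrix of operators.
It uses no index theorem, no symplectic cutting and no induction, and it
applies to every compact Lie group.
\end{abstract}

\maketitle

\section{Introduction}

An index is often localized by adding a large term to the operator.
Two things must then be shown: that the places where this term is large do
not contribute, and that the remaining places contribute what a model
predicts. The purpose of this paper is to do both by elementary means for
the invariant part of a Riemann--Roch character.

Suppose that a product $G\times K$ of compact Lie groups acts on a closed
prequantized symplectic manifold $(M,L)$, and that $0$ is a regular value
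of the moment map $\mu$ of $G$. The quantization conjecture of Guillemin
and Sternberg \cite{GS}, in its equivariant form, is the equality
\[
RR_K^G(M,L)=RR_K(M_G,L_G)\in R(K),
\]
where $M_G=\mu^{-1}(0)/G$ is the reduced orbifold. For a torus $G$ this is
the final theorem of Fujita, Furuta and Yoshida \cite[Theorem~7.1]{FFY3}.
They deduce it from their theory of local indices and its product formula
\cite{FFY2}, a vanishing theorem proved on weighted projective spaces, and
induction on $\dim G$.

Several other proofs are known. Those in \cite{G,M1,V,DGMW,M2} start from
the equivariant index theorem. The argument of \cite{DGMW} for the circle is
particularly short, but with finite stabilizers and tori of higher rank it
needs the fixed point formula for orbifolds and repeated symplectic cuts or
reductions. Paradan \cite{P} uses transversally elliptic operators; see also
\cite{R}. The proof closest to ours is that of Tian and Zhang \cite{TZ}.
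They deform the Dirac operator by the Hamiltonian vector field of
$|\mu|^2$, estimate it in local coordinates around each critical point, and
treat a neighborhood of $\mu^{-1}(0)$ by the asymptotic analysis of Bismut
and Lebeau \cite{BL}.

In this paper we keep the deformation of Tian and Zhang and replace both
parts of their analysis. The local estimates are replaced by a single
inequality on the whole of $M$. When it is added to the square of the
deformed operator, the isotropy weights cancel, and at a critical point
what is left is $8\pi|\mu|^2$ plus a non-negative term. We therefore need
no information on the structure of the critical set. The asymptotic
analysis is replaced by coupling the operator to an exact product model
through a cut-off function. The coupled operator is invertible, so the two
indices agree. All operators act on smooth manifolds, and the orbifold
appears only when we name the answer. Commutativity of $G$ is never used.

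In Section~2 we fix the analytic background and prove the excision formula.
Section~3 contains the estimate. In Section~4 we compute the model and prove
the main theorem (Theorem~\ref{main}). In Section~5, which is not needed for
the main theorem, we show that the same excision formula also gives the
localization theorem for the $G$-invariant local index
\cite[Theorem~4.19]{FFY3}.

\section{Invariant index}

In this section we define the invariant index and give a criterion for two
such indices to agree. Let $G$ and $K$ be compact Lie groups. The word
\emph{invariant}, used alone, refers to $G\times K$.

\subsection{Definition of $\ind_K^G$}
Let $M$ be a complete Riemannian $G\times K$-manifold and $W$ an
equivariant $\Z/2$-graded Hermitian Clifford module bundle, with
$c(v)^*=-c(v)$ and $c(v)^2=-|v|^2$. A \emph{Dirac-type operator} is an odd,
invariant, formally self-adjoint first order operator $P$ on $W$ such that
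$[P,f]=c(\grad f)$ for all functions $f$. We write $\Gamma_c(W)^G$ for the
$G$-invariant smooth sections with compact support, and
$\langle\ ,\ \rangle$ for the $L^2$-product. Besides the elliptic estimate
and elliptic regularity we use the following standard facts.
\begin{enumerate}
\item[(F1)] $P$ is essentially self-adjoint \cite{C}. By averaging,
$\Gamma_c(W)^G$ is a core for $P$ on $L^2(W)^G$.
\item[(F2)] A compactly supported bundle endomorphism is a compact operator
from the domain of $P$ to $L^2(W)$ (Rellich's lemma).
\item[(F3)] On a closed manifold or orbifold $P$ is Fredholm, and its
equivariant index depends only on the homotopy class of its symbol.
\end{enumerate}
When $P$ is Fredholm on $L^2(W)^G$ we put
\[
\ind_K^GP:=[(\ker P)^{G,\mathrm{even}}]-[(\ker P)^{G,\mathrm{odd}}]\in R(K).
\]
This class is unchanged by odd equivariant relatively compact
perturbations.

\subsection{Excision formula}

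\begin{definition}
Let $\chi$ be a real invariant smooth function with compact support.
We say that $P$ is \emph{controlled by $\chi$} if there is $\delta>0$ such
that
\[
\|Ps\|^2+\int_M(\chi^2-|d\chi|)\,|s|^2\ \ge\ \delta\|s\|^2
\qquad(s\in\Gamma_c(W)^G).
\]
\end{definition}

\begin{proposition}\label{excision}
Let $P_1,P_2$ be Dirac-type operators on complete manifolds $M_1,M_2$.
Suppose that all the data are identified over a common invariant open
subset $U$, and that both operators are controlled by a function $\chi$
supported in $U$. Then both are Fredholm on $G$-invariant sections, and
$\ind_K^GP_1=\ind_K^GP_2$.
\end{proposition}

\begin{proof}
Put $\CH_k=L^2(W_k)^G$ and reverse the grading of $\CH_2$. The operator
\[
\CP=\begin{pmatrix}P_1&\chi\\ \chi&-P_2\end{pmatrix}
\]
on $\CH_1\oplus\CH_2$ is odd, self-adjoint and $K$-equivariant. For
$s_k\in\Gamma_c(W_k)^G$ we have
\[
\|\CP(s_1,s_2)\|^2=\sum_{k=1,2}\bigl(\|P_ks_k\|^2+\|\chi s_k\|^2\bigr)
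+2\re\langle s_1,c(\grad\chi)s_2\rangle .
\]
The last term is at least $-\int|d\chi|(|s_1|^2+|s_2|^2)$. Hence
$\|\CP s\|^2\ge\delta\|s\|^2$ for some $\delta>0$, and $\CP$ is invertible
by (F1). By (F2) its diagonal part is Fredholm with index $0$. That index is
$\ind_K^GP_1-\ind_K^GP_2$.
\end{proof}

\begin{remark}
Proposition~\ref{excision} is a form of the relative index theorem
\cite{GL,B}, and coupling two operators by a cut-off function is a familiar
device in that subject. The form above needs no information on small
eigenvalues.
\end{remark}

\section{Estimate for the deformed operator}

In this section we show that the deformed operator is controlled by a
function supported near $\mu^{-1}(0)$.

Let $M$ be a closed $G\times K$-manifold with an invariant almost Hermitian
structure $(g,J)$, and $L$ an equivariant Hermitian line bundle with an
invariant Hermitian connection. We identify $\g^*$ with $\g$ by an invariant
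inner product and fix an orthonormal basis $\xi_1,\dots,\xi_m$. Let $X_j$ be
the vector field generated by $\xi_j$, and put
$\CL_js=\frac d{d\tau}\big|_{0}\exp(-\tau\xi_j)\circ s\circ\exp(\tau\xi_j)$
for a section $s$ of any equivariant bundle. Define
$\mu=\sum\mu_j\xi_j\colon M\to\g$ and the invariant vector field $\kappa$ by
\begin{equation}\label{kostant}
\CL_j=\nabla_{X_j}-2\pi i\mu_j\ \text{ on }L,\qquad
\kappa=\sum_j\mu_jX_j .
\end{equation}

We regard $TM$ as a Hermitian vector bundle, so that
\[
W:=\wedge^{0,\bullet}T^*M\otimes L=\wedge^\bullet_\C TM\otimes L,
\qquad c(v)=\e(v)-\e(v)^*,
\]
where $\e(v)$ is exterior multiplication by $v$. Put
$N(v)=\e(v)\e(v)^*\ge0$. Since $\e(Jv)=i\e(v)$, we have
\begin{equation}\label{clifford}
ic(v)=\e(Jv)+\e(Jv)^*,\qquad ic(v)c(Jv)=|v|^2-2N(v).
\end{equation}
Let $D$ be any Dirac-type operator on $W$. Following \cite{TZ} we put
\[
D_t:=D+it\,c(\kappa)\qquad(t>0).
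\]

\begin{assumption}\label{assumption}
The set $\Sigma:=\{\kappa=0,\ \mu\neq0\}$ is compact, and
$\grad\mu_j=JX_j$ at each point of $\Sigma$ for all $j$.
\end{assumption}

\begin{theorem}\label{estimate}
Under Assumption~\ref{assumption}, let $\chi$ be a real invariant function
which is $1$ on $\mu^{-1}(0)$ and $0$ near $\Sigma$. Then $D_t$ is
controlled by $t\chi$ for all large $t$.
\end{theorem}

\subsection{Two endomorphisms}
Fix an invariant connection on $TM$ preserving $g$ and $J$, and denote it
and the induced connection on $W$ by $\nabla$. For a real orthonormal frame
$\{u_a\}$ we have $D=\sum c(u_a)\nabla_{u_a}+R$ with an endomorphism $R$.
On $G$-invariant sections $\nabla_\kappa$ acts as the endomorphism
$r:=\sum\mu_j(\nabla_{X_j}-\CL_j)$. Define
\begin{align*}
B&:=-2ir+i\sum_ac(u_a)c(\nabla_{u_a}\kappa)+i\{R,c(\kappa)\},\\
B'&:=-2ir+\dv(J\kappa).
\end{align*}
The anti-commutator $\{D,ic(\kappa)\}$ acts on $G$-invariant sections as
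$B$. Therefore
\begin{equation}\label{square}
\|D_ts\|^2=\|Ds\|^2+t^2\bigl\||\kappa|s\bigr\|^2+t\langle Bs,s\rangle
\qquad(s\in\Gamma(W)^G).
\end{equation}
The role of $B'$ is to bound the first two terms from below.

\begin{lemma}\label{CS}
For each $0<\theta<1$ there is a constant $C$ such that, for all $t>0$ and
$s\in\Gamma(W)^G$,
\[
\|Ds\|^2+\theta t^2\bigl\||\kappa|s\bigr\|^2
\ \ge\ \theta t\re\langle B's,s\rangle-C\|s\|^2 .
\]
\end{lemma}

\begin{proof}
The expression $\nabla'_vs:=\nabla_vs-i\nabla_{Jv}s$ is complex linear in
$v$. Put $|\nabla's|^2=\sum_k|\nabla'_{e_k}s|^2$ for a unitary frame
$\{e_k\}$ of $TM$. The Cauchy--Schwarz inequality gives
$|\nabla'_\kappa s|\le|\kappa|\,|\nabla's|$, and hence
\begin{align*}
\|\nabla's\|^2+t^2\bigl\||\kappa|s\bigr\|^2
&\ge2t\re\langle-i\nabla'_\kappa s,s\rangle\\
&=t\re\langle-2i\nabla_\kappa s,s\rangle-t\int_M(J\kappa)|s|^2
=t\re\langle B's,s\rangle .
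\end{align*}
The operators $\nabla'^*\nabla'$ and $D^2$ both have the principal symbol of
the Laplacian, so their difference has order at most one. By the elliptic
estimate,
\[
\|\nabla's\|^2\le\|Ds\|^2+C_1(\|Ds\|+\|s\|)\|s\|
\le\theta^{-1}\|Ds\|^2+C_2\|s\|^2 .
\]
Combine the two inequalities and multiply by $\theta$.
\end{proof}

\subsection{Key proposition}

\begin{proposition}\label{key}
At each point $x\in\Sigma$ we have
\[
B+B'=8\pi|\mu|^2+2\sum_jN(X_j)>0 .
\]
\end{proposition}

\begin{proof}
Put $\beta=\mu(x)$. Its vector field $X_\beta$ vanishes at $x$, because
$X_\beta(x)=\kappa(x)$. So $\exp(\tau\beta)$ acts unitarily on $T_xM$, with
generator $A\colon v\mapsto\nabla_vX_\beta$. Take a unitary basis with
$Ae_k=a_kJe_k$ and $a_k$ real. The endomorphism $r(x)$ is the generator of
the action of $\exp(\tau\beta)$ on $W_x$. By \eqref{kostant} it equals
$2\pi i|\beta|^2+i\sum a_kN(e_k)$. By Assumption~\ref{assumption},
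\[
\nabla_v\kappa=Av+\sum_jg(JX_j,v)X_j\qquad(v\in T_xM).
\]
Since $\kappa(x)=0$, the term $\{R,c(\kappa)\}$ vanishes at $x$, and
$\dv(J\kappa)$ is the trace of $v\mapsto J\nabla_v\kappa$. Using the real
basis $\{e_k,Je_k\}$ and \eqref{clifford}, we obtain
\begin{align*}
-4ir&=8\pi|\beta|^2+4\sum_ka_kN(e_k),\\
i\sum_ac(u_a)c(\nabla_{u_a}\kappa)
&=2\sum_ka_k\bigl(1-2N(e_k)\bigr)-\sum_j\bigl(|X_j|^2-2N(X_j)\bigr),\\
\dv(J\kappa)&=-2\sum_ka_k+\sum_j|X_j|^2 .
\end{align*}
The sum of these three lines is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{estimate}}
By Proposition~\ref{key} and the compactness of $\Sigma$, we can fix
$0<\theta<1$ so that the Hermitian part $F$ of $B+\theta B'-|d\chi|$ is
positive definite on $\Sigma$. The function
$\phi:=(1-\theta)|\kappa|^2+\chi^2$ is non-negative and vanishes only on
$\Sigma$. The unit sphere bundle of $W$ is compact, so there is $\delta>0$
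with $t\phi+F\ge\delta$ on $M$ for all large $t$. By \eqref{square} and
Lemma~\ref{CS},
\begin{align*}
\|D_ts\|^2+\int_M(t^2\chi^2-t|d\chi|)|s|^2
&\ge t\langle(t\phi+F)s,s\rangle-C\|s\|^2\\
&\ge(\delta t-C)\|s\|^2
\end{align*}
for $s\in\Gamma(W)^G$. This proves the theorem. \qed

\begin{remark}
Formula \eqref{square} is, up to lower order terms, the Bochner formula of
\cite{TZ}, and Lemma~\ref{CS} takes the place of the squares completed there
in local coordinates. For the action of a fixed element of $\g$, the
cancellation of the $a_k$ is related to two known identities: the comparison
of deformed Dolbeault and de Rham Laplacians on K\"ahler manifolds
\cite{W2,MW}, and Bismut's equivariant Lichnerowicz formula
\cite[Chapter~8]{BGV}. What we add is that one global square suffices for
the variable element $\mu$, because the derivatives of $\mu$ contribute only
the non-negative term $2\sum N(X_j)$.
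\end{remark}

\section{Equivariant Riemann--Roch numbers}

In this section we prove the main theorem. Let $(M,\omega)$ be a closed
symplectic manifold and $(L,\nabla)$ a Hermitian line bundle with connection
of curvature $-2\pi i\omega$. Suppose that $G\times K$ acts on these data.
The map $\mu$ of \eqref{kostant} is the moment map of $G$. It is
$G$-equivariant and $K$-invariant, and $d\mu_j=\iota_{X_j}\omega$.

We assume that $0$ is a regular value of $\mu$, and put $Z=\mu^{-1}(0)$.
Then the $X_j$ are linearly independent along $Z$ and span the kernel of
$\omega|_{TZ}$. Thus $M_G=Z/G$ is a symplectic orbifold with the line bundle
$L_G=(L|_Z)/G$. Let $RR_K^G(M,L)$ be $\ind_K^G$ of a Dirac-type operator on
$\wedge^{0,\bullet}T^*M\otimes L$, formed with an invariant
$\omega$-compatible almost complex structure. Let $RR_K(M_G,L_G)$ be the
corresponding $K$-equivariant index on $M_G$.

\begin{theorem}\label{main}
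For any compact Lie groups $G$ and $K$ we have
\[
RR_K^G(M,L)=RR_K(M_G,L_G)\in R(K).
\]
\end{theorem}

For a torus $G$ this is \cite[Theorem~7.1]{FFY3}, and for trivial $K$ it is
the conjecture of \cite{GS}, proved in general in \cite{M2,TZ,P}. The set
$Z$ may be empty, in which case the right hand side is $0$.

\subsection{Model of the neighborhood of $Z$}
Choose an invariant complement $H\subset TZ$ to the $G$-orbits and an
invariant complex structure on $H$ compatible with $\omega|_H$. Give $Z$ the
metric which is the resulting one on $H$, and for which the $X_j$ are
orthonormal and perpendicular to $H$. Put
$W_Z=\wedge^\bullet_\C H\otimes L|_Z$. Let $D_Z$ be the formally
self-adjoint part of $\sum c(u_a)\nabla_{u_a}$, where $\{u_a\}$ is an
orthonormal frame of $H$ and $\nabla$ is an invariant Hermitian connection
on $W_Z$. The sections of $\wedge^{0,\bullet}T^*M_G\otimes L_G$ are by
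definition the $G$-invariant sections of $W_Z$, and on them $D_Z$ is a
Dirac-type operator of $M_G$. Hence
\begin{equation}\label{reduced}
RR_K(M_G,L_G)=[(\ker D_Z)^{G,\mathrm{even}}]-[(\ker D_Z)^{G,\mathrm{odd}}].
\end{equation}

Put $Y=Z\times\g$, where $G$ acts diagonally and $K$ acts on $Z$. Let $y_j$
be the coordinates of $\g$ and $\partial_j=\partial/\partial y_j$. On $Y$ we
write $X_j$ and $\CL_j$ for the generators of the diagonal action. Extend
the Hermitian structure of $H$ to an invariant almost Hermitian structure
$(g',J')$ on $Y$ by requiring that the $X_j$ and $\partial_j$ be orthonormal
and perpendicular to $H$, and that $J'X_j=\partial_j$. The volume form of
$g'$ is the product one. The metric is complete, since $|y|$ is proper and
$1$-Lipschitz.

The Clifford module of $Y$ is the graded tensor product
$W'=W_Z\otimes\wedge^\bullet\g_\C$. Put
\[
D':=D_Z+\sum_jc(\partial_j)\partial_j+\sum_jc(X_j)\CL_j,
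\qquad D'_t:=D'+it\sum_jy_jc(X_j).
\]
The skew-adjoint operators $c(X_j)$ and $\CL_j$ commute, so $D'$ and $D'_t$
are Dirac-type operators.

\begin{proposition}\label{model}
Let $\chi$ be a real invariant function on $Y$ with compact support which is
$1$ on $Z\times\{0\}$. For all large $t$ the operator $D'_t$ is controlled
by $t\chi$, and $\ind_K^GD'_t=RR_K(M_G,L_G)$.
\end{proposition}

\begin{proof}
Put $\e_j=\e(\partial_j)$ and $b_j=\partial_j+ty_j$. On $G$-invariant
sections the $\CL_j$ vanish, and \eqref{clifford} gives
\[
D'_t=D_Z+\sum_j(\e_jb_j+\e_j^*b_j^*).
\]
The two summands anti-commute, and $[b_j,b_k^*]=2t\delta_{jk}$. Hence
\begin{equation}\label{oscillator}
\|D'_ts\|^2=\|D_Zs\|^2+\sum_j\|b_js\|^2+2t\sum_j\|\e_j^*s\|^2
\end{equation}
for $s\in\Gamma_c(W')^G$. Since $b_j^*b_j=-\partial_j^2+t^2y_j^2-t$, this is
at least $\int(t^2|y|^2-mt)|s|^2$. The function $|y|^2+\chi^2$ has a
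positive lower bound, so the first assertion follows. In particular $D'_t$
is Fredholm on $G$-invariant sections, by Proposition~\ref{excision} with
$P_1=P_2$.

By (F1), identity \eqref{oscillator} extends to the domain of $D'_t$. So a
$G$-invariant $L^2$-section $s$ lies in the kernel if and only if it is
annihilated by $D_Z$, by all $b_j$ and by all $\e_j^*$. This means that
$s=e^{-t|y|^2/2}\,u\otimes1$ with $u\in(\ker D_Z)^G$. The map $u\mapsto s$
preserves the grading and the $K$-action, and \eqref{reduced} gives the
second assertion.
\end{proof}

The operator in the $y$-variables is Witten's oscillator \cite{W1}, and the
calculation is the usual one for the multiplicativity of the index
\cite{AS}. For the circle, a model on the same space is used in
\cite[Section~7]{FFY3}.

\subsection{Comparison with the model}
We now choose the data on $M$ so that they coincide with the model near $Z$.
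Put $U_\eta=\{|\mu|<\eta\}$.

\begin{lemma}\label{gluing}
There exist $\eta>0$, an invariant almost Hermitian structure $(g,J)$ on $M$
and a Dirac-type operator $D$ on the associated bundle $W$ with the
following properties.
\begin{enumerate}
\item There is an equivariant identification $U_\eta=Z\times\{|y|<\eta\}$
under which $\mu=y$ and $(g,J,W,D)=(g',J',W',D')$.
\item Assumption~\ref{assumption} holds, and $\Sigma\cap U_\eta=\emptyset$.
\item $\ind_K^GD=RR_K^G(M,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the projection of an invariant tubular neighborhood of $Z$. For
small $\eta$ the map $(p,\mu)$ identifies $U_{3\eta}$ with
$Z\times\{|y|<3\eta\}$. Radial parallel transport identifies $L$ there with
$p^*(L|_Z)$.

Put $\omega'=g'(J'\cdot,\cdot)$, and let $\sigma$ be a convex combination of
$\omega$ and $\omega'$. Along $Z$ we have $\sigma|_{TZ}=\omega|_{TZ}$ and
$\iota_{X_j}\sigma=dy_j$, since this holds for both forms. A null vector $v$
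of $\sigma$ at a point of $Z$ satisfies $dy_j(v)=0$ for all $j$, so it lies
in the kernel of $\omega|_{TZ}$. Then $v=\sum v_jX_j$, and
$0=\iota_v\sigma=\sum v_jdy_j$ gives $v=0$. After shrinking $\eta$, every
such $\sigma$ is therefore non-degenerate on $U_{3\eta}$.

Take an invariant function $0\le\rho\le1$ supported in $U_{3\eta}$, and an
invariant metric $h$ on $M$, with $\rho=1$ and $h=g'$ on $U_{2\eta}$. The
forms $\omega_\tau=\omega+\tau\rho(\omega'-\omega)$, $0\le\tau\le1$, are
non-degenerate. Their polar decompositions with respect to $h$ give a path
of invariant $\omega_\tau$-compatible almost complex structures $J_\tau$.
Put $J=J_1$ and $g=\omega_1(\cdot,J\cdot)$. Then $(g,J)=(g',J')$ on
$U_{2\eta}$, and a partition of unity gives a Dirac-type operator $D$ equal
to $D'$ on $U_\eta$. This proves (1), and (3) follows from the path $J_\tau$
and (F3).

On $U_{3\eta}$ the $X_j$ are linearly independent, so $\kappa$ vanishes
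there only on $Z$. Thus $\Sigma=\{\kappa=0\}\smallsetminus U_{3\eta}$ is
compact. On $\Sigma$ we have $\omega_1=\omega$, and hence
$d\mu_j=\iota_{X_j}\omega_1=g(JX_j,\cdot)$. This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take the data of Lemma~\ref{gluing} and a real invariant function $\chi$
supported in $U_\eta$ and equal to $1$ on $Z$. The operators $D_t$ and
$D'_t$ coincide on $U_\eta$. For large $t$ both are controlled by $t\chi$,
by Theorem~\ref{estimate} and Proposition~\ref{model}. Therefore
\[
RR_K^G(M,L)=\ind_K^GD_t=\ind_K^GD'_t=RR_K(M_G,L_G),
\]
where the three equalities come from Lemma~\ref{gluing}(3) with (F3),
Proposition~\ref{excision} and Proposition~\ref{model}. \qed

\section{The case of a $G$-acyclic compatible system}

In this section we derive the localization theorem of \cite{FFY3} from
Proposition~\ref{excision}. The point is that an operator along the orbits
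has order zero on $G$-invariant sections.

\subsection{$G$-invariant local index}
We recall the setting of \cite[Sections~3 and~4]{FFY3}. Here $G$ is a torus,
$M$ is a Riemannian $G\times K$-manifold with an equivariant graded Clifford
module bundle $W$, and $V$ is an invariant open subset with compact
complement. The set $V$ is covered by finitely many invariant open sets
$V_\alpha$, each foliated by the orbits of a subtorus $T_\alpha$ acting
locally freely. On $V_\alpha$ we are given an odd, invariant, formally
self-adjoint first order operator $D_\alpha$ along the leaves. Its symbol is
Clifford multiplication by the component tangent to the leaf, and it
anti-commutes with $c(u)$ for each normal field $u$ parallel along a leaf.
The system is \emph{$G$-acyclic} if the following hold.
\begin{enumerate}
\item[(a)] On the holonomy covering of each leaf, $D_\alpha$ annihilates no
non-zero section which is invariant under the subgroup of $G$ preserving
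every leaf.
\item[(b)] $\{D_\alpha,D_\beta\}\ge0$ on $G$-invariant sections over
$V_\alpha\cap V_\beta$.
\end{enumerate}

One passes to a completion $\hat M$ with a cylindrical end. It agrees with
$M$ near $M\smallsetminus V$ and carries data of the same kind, translation
invariant on the end. By \emph{weights} we mean invariant functions
$w_\alpha\ge0$ on $\hat M$ supported in $\hat V_\alpha$, which on the end are
translation invariant with sum $1$. The \emph{local index}
$\ind_K^G(M,V,W)$ is the virtual $K$-representation formed by the
$G$-invariant $L^2$-kernel of $D+t\sum w_\alpha D_\alpha$ for large $t$.
Here $D$ is a Dirac-type operator, translation invariant on the end, and
$w_\alpha$ is the function $\rho_\alpha^2$ of \cite{FFY3}.

\begin{theorem}[{\cite[Theorem~4.19]{FFY3}}]\label{local}
Suppose that the system is $G$-acyclic. If $O_1,\dots,O_n$ are disjoint
invariant open sets covering $M\smallsetminus V$, then
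\[
\ind_K^G(M,V,W)=\sum_l\ind_K^G(O_l,O_l\cap V,W|_{O_l}).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{local}}

\begin{lemma}\label{callias}
On $G$-invariant sections $D_\alpha$ acts as an odd invariant Hermitian
endomorphism $A_\alpha$. For any weights, put $A=\sum w_\alpha A_\alpha$ and
$w=\sum w_\alpha$. Then there are $\delta,C>0$ such that, for all $t>0$ and
$s\in\Gamma_c(\hat W)^G$,
\[
\|(D+tA)s\|^2\ge\int_{\hat M}(\delta t^2w^2-Ct)|s|^2 .
\]
\end{lemma}

\begin{proof}
Let $X_j$ and $\CL_j$ now refer to a basis of the Lie algebra of $T_\alpha$,
and let $(g^{jk})$ be the inverse of the matrix $(g(X_j,X_k))$. The operator
$\sum g^{jk}c(X_j)\CL_k$ is odd, invariant and formally self-adjoint. It has
the same symbol as $D_\alpha$ and annihilates $G$-invariant sections. Let
$A_\alpha$ be $D_\alpha$ minus this operator.

Both operators anti-commute with $c(u)$ for parallel normal fields $u$.
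Hence $\{A_\alpha,c(u)\}=0$ for every normal vector $u$, first on the leaves
without holonomy and then everywhere by continuity. So
$\{D,w_\alpha A_\alpha\}$ differentiates only along the leaves, and acts on
$G$-invariant sections as an endomorphism. This endomorphism is bounded, by
translation invariance. Thus
$\|(D+tA)s\|^2\ge t^2\|As\|^2-Ct\|s\|^2$.

For a $G$-invariant section $s$, the functions $|s|$, $|A_\alpha s|$ and
$\re(A_\alpha s,A_\beta s)$ are $G$-invariant. Applying (b) to $fs$, for
$G$-invariant cut-off functions $f$, shows that the last one is
non-negative. The holonomy coverings of the leaves locally form a family of
closed manifolds on which $D_\alpha$ is elliptic. By (a), the lowest
eigenvalue of $D_\alpha^2$ on the invariant sections considered there has a
locally uniform positive lower bound. The support of $w_\alpha$ is compact
up to translation, so $|A_\alpha s|\ge\delta_\alpha|s|$ on it for some
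$\delta_\alpha>0$. Therefore
$|As|^2\ge\sum w_\alpha^2|A_\alpha s|^2\ge\delta w^2|s|^2$.
\end{proof}

By the lemma we may use the Dirac-type operator $D+tA$ to compute the local
index. Take completions of $M$ and of $\coprod O_l$. They share an invariant
neighborhood $U$ of $M\smallsetminus V$. A change of the weights, or of the
zeroth order part of $D$, on a compact set changes $D+tA$ by a compactly
supported endomorphism. By (F2) this affects neither the Fredholm property
nor the index.

After shrinking $U$ we may therefore assume that the two operators $D$ agree
on $U$, and that on both completions $w_\alpha=(1-\chi^2)p_\alpha$. Here
$0\le\chi\le1$ is an invariant function compactly supported in $U$ and equal
to $1$ near $M\smallsetminus V$, and the $p_\alpha$ are invariant partitions
of unity on the two sets $\hat V$ which agree on $U\cap V$. Then
$w+\chi^2=1$, so Lemma~\ref{callias} shows that both operators $D+tA$ are
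controlled by $t\chi$ for large $t$. Proposition~\ref{excision} shows that
they are Fredholm on $G$-invariant sections and have the same index. \qed

\end{document}
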